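\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\sat}{{\rm sat}}
\newcommand{\lo}{{\rm lo}}
\newcommand{\hi}{{\rm hi}}
\newcommand{\word}{{\rm word}}
\newcommand{\Ot}{\widetilde O}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cO{{\mathcal O}}
\newcommand\cS{{\mathcal S}}
\newcommand\cU{{\mathcal U}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}

\title{Chains are asymptotically the hardest posets to saturate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sat(n,P)$ be the smallest size of a maximal subfamily of $2^{[n]}$ with no non-induced copy of the poset $P$. Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os proved that $\sat(n,P)\le 2^{k-2}$ if $|P|=k$, and conjectured that $\sat(n,P)\le\sat(n,C_k)$, where $C_k$ is the chain on $k$ elements.

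We prove their conjecture up to a factor $2^{o(k)}$ for every poset, when $n$ is large. Thus the optimal exponent in their theorem is the exponent of the chain, and in particular $\sat(n,P)\le 2^{0.962k}$ for large $k$ and $n$. We also obtain bounds in terms of the height, which give the exact conjecture for large posets of height at most $k/9$.
\end{abstract}

\section{Introduction}

A poset $Q$ \emph{contains} (a non-induced copy of) a poset $P$ if there is an order-preserving injection from $P$ to $Q$. Otherwise $Q$ is \emph{$P$-free}. A family $\cF\subseteq 2^{[n]}$, ordered by inclusion, is \emph{$P$-saturating} if it is a maximal $P$-free family. The least size of such a family is denoted by $\sat(n,P)$.

The first case studied was the chain $C_k$. Gerbner et al.~\cite{G6} proved that $2^{(k-3)/2}\le\sat(n,C_k)\le 2^{k-2}$ for $n\ge k$, and that $\sat(n,C_k)$ is eventually constant in $n$. Morrison, Noel and Scott \cite{MNS} showed that there is a constant $\alpha<1$ with
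\[
\lim_{n\to\infty}\sat(n,C_k)=2^{(\alpha+o(1))k},
\]
and Martin and Veldt \cite{MV} improved the upper bound on $\alpha$. These results give
\[
\tfrac12\le\alpha\le\tfrac15\log_2 28<0.9615 .
\]

Upper bounds for chains do not automatically carry over to other posets, since a $C_k$-free family may well contain a given $k$-element poset. Using a greedy colex process, Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os \cite{KLMPP} proved that $\sat(n,P)\le 2^{k-2}$ for every $k$-element poset $P$. To our knowledge this has remained the best general bound. They also conjectured that $\sat(n,P)\le \sat(n,C_k)$ always holds. Our main result is that no poset has a larger exponent than the chain.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is a $C$ such that for all $k\ge C$, all $n\ge Ck$ and every $k$-element poset $P$ we have $\sat(n,P)\le 2^{(\alpha+\varepsilon)k}$.
\end{theorem}

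By its definition, $\alpha$ cannot be replaced by a smaller constant. The following is immediate.

\begin{corollary}
If $n$ is large enough in terms of $k$, then
\[
\max_{|P|=k}\sat(n,P)=2^{o(k)}\,\sat(n,C_k).
\]
Moreover, there is a $C$ such that $\sat(n,P)\le 2^{0.962k}$ whenever $|P|=k\ge C$ and $n\ge Ck$.
\end{corollary}

We do not prove the conjecture in its exact form for all posets. It does follow for short posets from our second result.

\begin{theorem}\label{height}
If $P$ has $k$ elements and height $h$, and $n\ge 3k$, then
\[
\sat(n,P)\le 2^{o(k)}\min\left\{2^{(k+h)/2},\ (2k/h)^h\right\}.
\]
In particular, $\sat(n,P)\le\sat(n,C_k)$ if $k$ is large enough and $h\le k/9$.
\end{theorem}

In Section 2 we show how to complete, at little cost, a $P$-free family that is nearly saturating. The proof of Theorem \ref{main} then splits according to whether the longest chains of $P$ are linked to each other within a few consecutive levels. If they never are, then $P$ fits into a Boolean lattice of dimension about $k/2$. This case and Theorem \ref{height} are treated in Section 3. If they are, then in Section 4 we turn a small $C_r$-saturating family into a nearly $P$-saturating one.

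The greedy steps of Section 2 develop the colex argument of \cite{KLMPP}. The use of two unseparated points comes from \cite{G6}, and the rank function of Section 4 is a form of the product construction of \cite{MNS}. Iterating a self-map until it has fixed points, as in Lemma \ref{free}, is a standard device for cores of graphs.

\medskip
\textbf{Notation.} Throughout, $P$ has $k$ elements and height $h$, the height being the number of elements in a longest chain. We assume that $k$ is large, and all estimates are uniform in $P$. Logarithms have base $2$, and $\Ot(f)$ means $O(f\log^{O(1)}k)$. We write $B_d$ for the poset $2^{[d]}$ and $kQ$ for $k$ incomparable copies of $Q$. The ordinal sum $Q\oplus Q'$ is obtained by placing all of $Q$ below all of $Q'$.

\section{Two lemmas}

\subsection{Completing a $P$-free family}

Let $m<n$, and let $\cF$ be a family in which every set is either \emph{small}, i.e., a subset of $[m]$, or \emph{large}, i.e., a superset of $[n]\setminus[m]$. We call the subsets of $[m]$ \emph{types}. For a type $Z$ let
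\[
\cF^-_Z=\{F\in\cF:F\subseteq Z\},\qquad \cF^+_Z=\{F\in\cF:F\supseteq Z\cup([n]\setminus[m])\}.
\]
A poset $Q$ \emph{completes} $Z$ if inserting $Q$ into the poset $\cF$, above $\cF^-_Z$ and below $\cF^+_Z$, gives a poset containing $P$. A type is \emph{closed} if a single point completes it, and \emph{open} otherwise. If $\cF$ is $P$-free and all types are closed, then $\cF$ is $P$-saturating.

If $m$ is increased, a new type $Z'$ \emph{refines} the old type $Z=Z'\cap[m]$. A poset that completes $Z$ also completes its refinements, and continues to do so when $\cF$ is enlarged. Call a type \emph{heavy} if no poset with at most $k^{0.9}$ elements completes it.

\begin{lemma}\label{complete}
Let $\cF$ as above be $P$-free, and let $\cO$ be the family of its open types. Suppose that each open type is completed by a poset with at most $k$ elements and height at most $k^{1/200}$, and that every chain of heavy types has at most $q$ members. Then there is a $T=q+O(k^{0.99})$ such that for $n>m+T$ we have $\sat(n,P)\le|\cF|+2^{T+1}|\cO|$.
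\end{lemma}

\begin{proof}
We enlarge $\cF$ in steps, keeping it $P$-free. Each step increases $m$ by taking a set $Y$ of new coordinates, and $R$ denotes the set of coordinates that are still unused. The sets added have the form $Z\cup W$ or $Z\cup W\cup R$, where $Z$ is an open type and $W\subseteq Y$. Hence it is enough to close all types using $T$ new coordinates in total.

\smallskip
\emph{Threshold step.} Let $\cU$ be a family of open types, and let $t:\cU\to\{1,\dots,|Y|\}$ satisfy $t(Z)\ge t(Z')$ whenever $Z\subseteq Z'$. The \emph{candidates} of $Z\in\cU$ are the sets $Z\cup W$ with $|W|\ge t(Z)$ and the sets $Z\cup W\cup R$ with $|W|<t(Z)$. We go through all small candidates in increasing order of size and then all large ones in decreasing order of size. We add each one that keeps the family $P$-free. We claim:
\begin{quote}
$(*)$ If the type $Z\cup W$ is open after the step, then every small candidate of $Z$ contained in $Z\cup W$, and every large candidate of $Z$ containing it, was added.
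\end{quote}
By the condition on $t$, no small candidate lies in a large one. Suppose that a small candidate $Z\cup W'\subseteq Z\cup W$ was rejected. At that time the members above it were old large sets containing $Z$, so they belong to $\cF^+_{Z\cup W}$. The members below it belong to $\cF^-_{Z\cup W}$. Thus $Z\cup W$ is closed. The argument for large candidates is dual, which proves $(*)$.

\smallskip
\emph{Eliminating the heavy types.} Let $M=\lceil k^{0.01}\rceil$. We work in rounds with a family of \emph{active} types, initially the heavy ones. Each active $Z$ is completed by an ordinal sum $Q_Z$ of at most $k^{1/200}$ antichains with at most $k$ elements in all. Such a poset is contained in $B_M$.

Suppose that the active types have height at most $q'$. Let $\eta(Z)$ be the size of a longest chain of active types with top $Z$. Apply a threshold step to the active types with
\[
|Y|=q'+4M,\qquad t(Z)=q'+2M+1-\eta(Z).
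\]
The function $\delta(Z\cup W)=|W|-t(Z)$ is strictly increasing along inclusions. If $\delta\ge M$ or $\delta<-M$, then the type is closed, for otherwise by $(*)$ we would have added a copy of $B_M$ and created $P$. We keep only the open refinements active. If such a type has $\delta\ge2$ or $\delta\le-3$, then by $(*)$ it has at least $M^2$ new sets below it or at least $M^2$ above it.

It remains to treat the active types with $-2\le\delta\le1$. Let $s=\lceil2\log M\rceil$ and take a further set $Y'$ of $8s+5$ coordinates. Split $\{1,\dots,8s+4\}$ into four intervals $I_1<I_0<I_{-1}<I_{-2}$ of $2s+1$ integers each. For each of these types $Z$ in turn, consider
\[
\Sigma_Z=\{Z\cup W,\ Z\cup W\cup R:\ W\subseteq Y',\ |W|\in I_{\delta(Z)}\}.
\]
The order of the intervals makes the families $\Sigma_Z$ mutually incomparable. Hence adding $\Sigma_Z$ is the same as inserting it between $\cF^-_Z$ and $\cF^+_Z$. If this would create $P$, then $Z$ is not heavy, as $|\Sigma_Z|=O(M^{16})\le k^{0.9}$, and we stop regarding $Z$ as active. Otherwise we add $\Sigma_Z$, and every refinement of $Z$ has at least $2^s\ge M^2$ of its members on one side. The open refinements of the types that are still active form the active family of the next round. Its height is at most $2M+|Y'|\le 3M$.

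Let $Z'$ be active after the round, and let $Z$ be the type it refines at the start of the round. We have added $M^2$ sets between $\cF_Z^-$ and $\cF_Z^+$ that are all in $\cF^-_{Z'}$ or all in $\cF^+_{Z'}$. So we may obtain $Q_{Z'}$ from $Q_Z$ by deleting $M^2$ elements of its bottom or top antichain, respectively, or that whole antichain if it is smaller. As $\cF$ stays $P$-free, $Q_{Z'}$ is never empty. Thus no active type, and hence no heavy type, is left after $k^{1/200}+k/M^2+1$ rounds. These rounds use $q+O(k^{0.99})$ coordinates.

\smallskip
\emph{Closing the remaining types.} Every open type is now completed by a chain of at most $k^{0.9}$ elements. Apply a threshold step with $|Y|=1$ and $t\equiv1$ to all open types. By $(*)$ every open refinement gains a set on one side, so it is completed by a shorter chain. After at most $k^{0.9}$ such steps all types are closed.
\end{proof}

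\subsection{Headers}

We will make certain sets carry a small amount of information that survives small changes. For the rest of the paper let $d=\lceil\log^5k\rceil$ and $D=\lceil\log^7k\rceil$.

\begin{lemma}\label{header}
Given a set $V$ of size at most $3k$ and at most $2^{\log^6k}$ colours, there is a coloured family of $D$-subsets of $V$, called \emph{headers}, with the following properties. Distinct headers satisfy $|H\setminus H'|>d$, and every $2D$-subset of $V$ contains a header of each colour.
\end{lemma}

\begin{proof}
Use the distance $|H\setminus H'|$ on $D$-sets. A ball of radius $2d$ has at most $(3k)^{4d}=2^{O(\log^6k)}$ members. Give every $D$-set an independent uniform weight in $[0,1]$ and an independent uniform colour. Keep the sets whose weight is the smallest within distance $d$.

Any $2D$-set contains $2^{D-O(\log^6k)}$ many $D$-sets at pairwise distance more than $2d$. Each of them is kept and has a prescribed colour with probability at least $2^{-O(\log^6k)}$, and these events are independent. All of them fail with probability at most $\exp(-2^{D/2})$, so a union bound finishes the proof.
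\end{proof}

\section{Posets without a root}

For $x\in P$, let $\lo(x)$ be the size of a longest chain with top $x$. Let $\hi(x)$ be $h+1$ minus the size of a longest chain with bottom $x$. We call $x$ \emph{critical} if it lies on a chain of size $h$, that is, if $\lo(x)=\hi(x)$. This common value is the \emph{level} of $x$.

A \emph{root} of $P$ is an interval $[a,b]\subseteq[2,h-1]$ of at most $\lceil\log k\rceil$ integers such that the critical elements with levels in $[a,b]$ have a connected comparability graph.

\subsection{Stacks of cubes}

\begin{proposition}\label{stack}
Suppose that $B_{d_1}\oplus\dots\oplus B_{d_r}$ contains $P$, where all $d_j=O(\log^2k)$ and $\Delta=\sum(d_j+1)\le2k$. Then $\sat(n,P)\le2^{\Delta+o(k)}$ for $n\ge3k$.
\end{proposition}

\begin{proof}
Let $\ell=\lceil\log^3k\rceil$, and let $g$ be least such that the ordinal sum of $g$ copies of $kB_\ell$ contains $P$. Since $B_{i+j+1}$ contains $B_i\oplus B_j$, grouping consecutive cubes shows that $g\ell\le\Delta+o(k)$. Let $P_1,\dots,P_g$ be the parts of $P$ in the $g$ summands. Put
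\[
s=\lceil\ell/\sqrt{\log k}\,\rceil,\qquad f=\lceil\log k\rceil,\qquad L=\ell+s+2f,
\]
\[
p=gs+D+\lceil\sqrt k\,\rceil,\qquad \mu=p+\lceil k/\log k\rceil,\qquad m=2\mu+(g-2)L .
\]
Then $\mu=o(k)$ and $m=g\ell+o(k)<3k$.

A \emph{direction} is an $\ell$-subset of $[m]$ lying in an interval of length $4\ell\log k$. Every subset of $[m]$ of size at least $k/\log k$ contains a direction, and there are $2^{O(\ell\log\log k)}$ directions. On the other hand, a set of size at least $\sqrt k$ has $2^{\Omega(\ell\sqrt{\log k})}$ subsets of size $s$. By a union bound, a random map $\psi$ from $2^{[m]}$ to the directions therefore has the following property with positive probability. For all $A'\subseteq A\subseteq[m]$ with $|A'|\ge\sqrt k$ and every direction $E$, some $s$-set $V\subseteq A'$ satisfies $\psi(A\setminus V)=E$. Fix such a $\psi$, and fix headers in $[m]$ coloured by the pairs $(x,v)\in[m]\times[g]$.

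\smallskip
\emph{The family.} For a type $Z$, let $v=v(Z)$ be the largest $v\in[g-1]$ with $|Z|\ge\mu+vL+D$, or $0$ if there is none. For every $Z$ with $v\ge1$ we do the following. Let $x$ be the $(p+D)$-th element of $Z$. Among the first $2D$ elements of $Z$ choose a header $H$ of colour $(x,v)$, and delete the other $D$ of them. Then delete elements larger than $x$ until a set $T_v$ of size $\mu+vL$ remains. For $u=v,\dots,1$ choose
\begin{itemize}
\item a direction $E\subseteq T_u\setminus[x]$;
\item a $2f$-set $U\subseteq T_u\setminus([x]\cup E)$;
\item an $s$-set $V\subseteq(T_u\cap[x])\setminus H$ with $\psi((T_u\cap[x])\setminus V)=E$.
\end{itemize}
The values of $p$ and $\mu$ make these choices possible. Let $T_{u-1}=T_u\setminus(E\cup U\cup V)$. Put into a family $\cS_u$ all sets $T_{u-1}\cup U'\cup E'$ with $U'\subseteq U$, $|U'|=f$ and $E'\subseteq E$. They form $\binom{2f}f\ge k$ copies of $B_\ell$ between $T_{u-1}$ and $T_u$.

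We claim that $\cS_u$, taken over all $Z$, is a union of disjoint and mutually incomparable copies of $B_\ell$. Let $S\subseteq S'$ be in $\cS_u$. They differ in at most $\ell\le d$ elements, and their headers consist of their first $D$ elements. So the headers are equal, and so are their colours $(x,v)$. Both sets have $p-(v-u+1)s$ elements in $[x]$, so $S\cap[x]=S'\cap[x]$. Hence they have the same direction $E=\psi(S\cap[x])$. Finally $|S\setminus E|=|S'\setminus E|$, so $S\setminus E=S'\setminus E$, proving the claim.

Let $\cF$ consist of the members of $\cS_1,\dots,\cS_{g-1}$ and their complements in $[n]$. Give the members of $\cS_u$ index $u$ and their complements index $g-u$. Members of $\cS_u$ have size strictly between $\mu+(u-1)L$ and $\mu+uL$. In particular, if $S\in\cS_u$ and $S'\in\cS_{u'}$ are disjoint, then $u<g-u'$. So every containment in $\cF$ either increases the index or takes place within one copy of $B_\ell$. By the minimality of $g$, the family $\cF$ is $P$-free.

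\smallskip
\emph{Completion.} Let $v=v(Z)$ and $v'=v([m]\setminus Z)$. Then $\cF^-_Z$ contains $P_1\oplus\dots\oplus P_v$, and $\cF^+_Z$ contains $P_{g-v'+1}\oplus\dots\oplus P_g$. Hence $P_{v+1}\oplus\dots\oplus P_{g-v'}$ completes $Z$. By the choice of $m$ it has at most $2D+4$ summands, so its height is $\Ot(1)$.

It also follows that only $\Ot(k^{0.1})$ values of $v$ can belong to heavy types. The values $0$ and $g-1$ correspond to $O(\mu)$ values of $|Z|$, and every other value to $L$ of them. Thus chains of heavy types have size $o(k)$. As $|\cF|,|\cO|\le2^{m+1}$, Lemma \ref{complete} gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{height}}

\begin{lemma}\label{levels}
An ordinal sum of antichains of sizes $t_1,\dots,t_w\ge1$ is contained in a Boolean lattice of dimension at most $\min\{\sum(t_j+1)/2,\ \sum(1+\log t_j)\}$.
\end{lemma}

\begin{proof}
Stack cubes of dimensions $e_1,\dots,e_w\ge1$ inside $B_{e_1+\dots+e_w}$, the top of each being the bottom of the next. We place the $j$-th antichain into the $j$-th cube, and only have to avoid using a shared end twice. For the second bound take $e_j=1+\lfloor\log t_j\rfloor$ and avoid all bottoms.

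For the first bound we use $2^e\ge2e$. For odd $t_j$ take $e_j=(t_j+1)/2$, which lets us avoid one end. For the even $t_j$ take alternately $e_j=t_j/2$, where both ends may be used, and $e_j=t_j/2+1$, where both ends are avoided. An odd antichain avoids its bottom if the last even one before it is of the first kind, and avoids its top otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{height}]
Let $t_j$ be the number of elements with $\lo(x)=j$. Cut $[h]$ into $o(k)$ \emph{windows} of at most $\lceil\log k\rceil$ consecutive integers. Apply Lemma \ref{levels} in each window, and then Proposition \ref{stack}. The bounds follow from $\sum(t_j+1)/2=(k+h)/2$ and $\sum(1+\log t_j)\le h\log(2k/h)$. For $h\le k/9$ the latter is below $0.47k$, while $\sat(n,C_k)\ge2^{(k-3)/2}$.
\end{proof}

\begin{corollary}\label{noroot}
If $P$ has no root and $n\ge3k$, then $\sat(n,P)\le2^{k/2+o(k)}$.
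\end{corollary}

\begin{proof}
Use the same windows, and consider one other than the first and the last. Its critical elements split into two non-empty, mutually incomparable parts $\Gamma_1$ and $\Gamma_2$. Each part meets every level of the window.

To each $x$ with $\lo(x)$ in the window, assign the set of those $i\in\{1,2\}$ for which $x$ is above or equal to an element of $\Gamma_i$. This tag is monotone in $x$, and it equals $\{i\}$ on $\Gamma_i$. So at most $t_j-1$ of the elements with $\lo(x)=j$ have any given tag. Apply Lemma \ref{levels} to antichains of sizes $t_j-1$, and record the tag in two extra coordinates. This embeds the window in dimension at most $2+\sum t_j/2$.

Every window also embeds in dimension $O(\log^2k)$. Using the smaller dimension each time, we can apply Proposition \ref{stack} with $\Delta\le k/2+o(k)$.
\end{proof}

\section{Posets with a root}

Since $\alpha\ge1/2$, Theorem \ref{main} follows from Corollary \ref{noroot} and the next statement.

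\begin{proposition}\label{root}
For every $\varepsilon>0$ there is a $C$ such that $\sat(n,P)\le2^{(\alpha+\varepsilon)k}$ whenever $P$ has a root, $k\ge C$ and $n\ge Ck$.
\end{proposition}

We will build a family with $h$ levels, in which all but a few types are surrounded by a copy of $P$ with one critical element missing. The root will force any copy of $P$ to use one of these missing elements. In this section, implied constants may depend on $\varepsilon$.

\subsection{A rank function}

By the definition of $\alpha$, we can fix $r\ge7$ and a $C_r$-saturating family $\cG$ on more than $2^{|\cG|}$ points such that
\[
\log N\le(\alpha+\varepsilon/2)e,\qquad\text{where } N=|\cG|+1,\quad e=r-5 .
\]
Some two points $y,y'$ lie in exactly the same members of $\cG$. Let $X_0$ be the set of the other points. For $X\subseteq X_0$, let $u(X)$ be the size of a longest chain of members of $\cG$ contained in $X$. Let $u'(X)$ be the size of a longest chain of members containing $X\cup\{y,y'\}$. As $\cG$ is $C_r$-free and $\cG\cup\{X\cup\{y\}\}$ is not, we have $u(X)+u'(X)=r-1$. Define the \emph{rank} of $X$ as
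\[
\rho(X)=\min\{\max\{u(X),2\},r-3\}-2 .
\]
It is monotone, with $\rho(\emptyset)=0$ and $\rho(X_0)=e$. Call $X$ \emph{tight} if no proper subset has the same rank, and \emph{loose} otherwise.

The $j$-th set of a longest chain of members inside $X$ has $u=j$. This gives the following facts.
\begin{itemize}
\item[(R1)] A set of rank $j$ contains tight sets of all ranks $0,\dots,j$.
\item[(R2)] There are at most $N$ tight sets, as each one is empty or in $\cG$.
\item[(R3)] A set of positive rank contains a loose set, namely the second set of such a chain.
\end{itemize}
By symmetry, the same facts hold for $\rho^*(X)=e-\rho(X_0\setminus X)$.

Our ground set $[m]$ will consist of $l$ \emph{blocks}, each a copy of $X_0$. The rank of a set on a collection of blocks is the sum of its ranks on these blocks, and $\rho$ denotes the total rank. We will often use the following.
\begin{itemize}
\item[(R4)] If $S\subseteq S'$, their ranks differ on at most $\rho(S')-\rho(S)$ blocks. On any other block, $S'$ is loose if $S$ is, and $S$ and $S'$ agree if $S'$ is tight.
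\end{itemize}

\subsection{Levels and words}

Let $[a,b]$ be a root. Define the level of an arbitrary $x\in P$ by $\lambda(x)=\lo(x)$ if $\lo(x)<a$, and $\lambda(x)=\hi(x)$ otherwise. Then $x<x'$ implies $\lambda(x)<\lambda(x')$. We will use the following self-dual property, which holds with $a_0=a$.
\begin{itemize}
\item[(L)] There is an $a_0\in[a,b]$ such that every non-critical $x$ satisfies either $\lambda(x)>\max\{a_0,\lo(x)\}$ or $\lambda(x)<\min\{a_0,\hi(x)\}$.
\end{itemize}
Let $t_y$ be the size of level $y$. Put $c=4\lceil\log k\rceil$, $c_y=\min\{t_y,c\}$, $\beta=\lceil3k/\log k\rceil$ and
\[
\theta_j=\beta+\sum_{y\le j,\ y\notin[a,b]}c_y\qquad(0\le j\le h).
\]
We take $l=\lceil(\theta_h+\beta)/e\rceil$ blocks. The largest rank is then $K=el\le k+o(k)$. The \emph{position} of an integer $z$ is the least $i\in[h]$ with $z<\theta_i$, or $h$ if there is none. Since $\theta_{a-1}=\dots=\theta_b$, a position never lies in $[a,b]$.

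Fix $i\in[2,h]\setminus[a,b]$. Everything in the rest of this subsection depends on $i$.

Suppose first that $i>b$. For $a_0\le y\le i$, consider the graph on the critical elements with levels in $[y,i]$, in which comparable elements on consecutive levels are adjacent. Its components are the \emph{$y$-clusters}, and each of them meets all the levels $y,\dots,i$. Let $U_b$ be any $b$-cluster, and for $b\le y<i$ let $U_{y+1}$ be a smallest $(y+1)$-cluster inside $U_y$. Call $y$ \emph{special} if $U_y$ contains more than one $(y+1)$-cluster. In that case $|U_{y+1}|\le|U_y|/2$, so at most $\log k$ levels are special. The cluster $U_i$ is a single element $p_i$. The other elements of level $i$ are called \emph{mates}.

Let $P^i$ consist of the elements of level less than $i$ and the mates. If $i<a$, there are no mates and no special levels.

For each level $y\le i$ take a set $A_y$ of $c_y$ \emph{symbols}, these sets being disjoint. Give each element of level $y$ a \emph{code} in $A_y$ as follows. If $t_y\le c$, the codes are distinct singletons. Otherwise, split $A_y$ into halves and give the elements distinct $\lceil\log k\rceil$-subsets of the first half. If moreover $i>b$ and $y\ge a_0$, add to the code of each critical element a $\lceil\log k\rceil$-subset of the second half that identifies its $y$-cluster.

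For $x$ on level $y$, let $\word(x)$ be the union of $A_1,\dots,A_{y-2}$, the codes of the elements below $x$ on level $y-1$, and the code of $x$. Words have the following properties.
\begin{itemize}
\item[(W1)] If $x<x'$, then $\word(x)\subsetneq\word(x')$.
\item[(W2)] If $\word(x)\subseteq\word(x')$, then $x=x'$ or $\lambda(x)<\lambda(x')$.
\item[(W3)] Let $i>b$, let $x$ be critical on level $y\ge a_0$, and let $x'$ be on level $y+1$. If $\word(x)\subseteq\word(x')$, then $x'$ is critical and lies in the $y$-cluster of $x$.
\end{itemize}
The first two are clear. In (W3), the code of $x$ is covered by the codes of the elements below $x'$ on level $y$. So one of these elements is critical, whence $\lo(x')=y+1$ and $x'$ is critical by (L). All critical elements below $x'$ on level $y$ lie in the $y$-cluster of $x'$, so the code of $x$ shows that $x$ lies there too.

A level $y\le i$, and each of its symbols, is \emph{pinned} if $y\ge i-\lceil\log^3k\rceil$. If $i>b$, we also pin the levels $a-1,\dots,b$ and all levels within distance $1$ of a special level. There are at most $\tau=O(\log^4k)$ pinned symbols, where we choose $\tau$ independently of $i$.

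The unpinned levels form $O(\log k)$ runs of consecutive levels. For each run, each parity and each $j\le c$, the $j$-th symbols of the levels with this parity in this run form a \emph{lane}; empty lanes are ignored. There are $O(\log^2k)$ lanes. Every word meets every lane in an initial segment, when the lane is ordered by level.

\subsection{The family}

Divide the blocks into $\lceil\log k\rceil$ \emph{groups} of nearly equal size. For each loose $X\subseteq X_0$ fix a tight $X^-\subsetneq X$ of the same rank. A \emph{scheme} consists of
\begin{itemize}
\item an index $i\in[2,h]\setminus[a,b]$, a loose set $X$ and a group;
\item for each pinned symbol, a block of this group called its \emph{switch}, the switches being distinct;
\item for each lane $\Lambda$, an interval $I_\Lambda$ in the sequence of blocks outside the group, the intervals being disjoint, and an integer $r_\Lambda$ with $|\Lambda|\le r_\Lambda<|\Lambda|+e$.
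\end{itemize}
There are $2^{O(\log^5k)}$ schemes. Apply Lemma \ref{header} to the set of blocks, with the schemes as colours. Discard every header that is not inside the group of its scheme or that contains one of its switches.

Let $H$ be a header and let $x\in P^i$, where $i$ and all other data come from the scheme of $H$. A set $S\subseteq[m]$ has \emph{label} $(H,x)$ if the following hold.
\begin{itemize}
\item[(S1)] On each block of $H$, the set $S$ equals $X$. On the switch of a symbol, it equals $X$ if the symbol is in $\word(x)$, and $X^-$ otherwise. On all other blocks it is tight.
\item[(S2)] Its rank on $I_\Lambda$ is $0$ if $\word(x)\cap\Lambda=\emptyset$, and $r_\Lambda-|\Lambda\setminus\word(x)|$ otherwise.
\item[(S3)] Its rank on the blocks outside all the $I_\Lambda$ is $\theta_{i-1}-\sum r_\Lambda$.
\end{itemize}
The small sets of $\cF$ are all the sets that have a label. We say that $S$ has level $\lambda(x)$, and that it is a mate if $x$ is.

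\begin{lemma}\label{rank}
A small set $S$ of level $j$ satisfies $\theta_{j-1}\le\rho(S)\le\theta_j+\tau$. Unless it is a mate, $\rho(S)\ge\theta_j$.
\end{lemma}

\begin{proof}
If the word of $S$ contains all unpinned symbols, then $\rho(S)=\theta_{i-1}$. This covers the mates, and gives the lower bounds for all such sets.

For $j<i$, let $\sigma$ be the number of unpinned symbols on levels above $j$. The word misses all of them, so $\rho(S)\le\theta_{i-1}-\sigma\le\theta_j+\tau$. It misses at most $2c$ further unpinned symbols, so $\rho(S)\ge\theta_{i-1}-\sigma-O(\log^2k)$. If it misses any unpinned symbol, then $j\le i-\lceil\log^3k\rceil$. In that case at least $\log^3k-O(\log k)$ pinned levels outside $[a,b]$ lie strictly between $j$ and $i$. Hence $\theta_{i-1}-\theta_j\ge\sigma+\log^3k-O(\log k)$, and $\rho(S)\ge\theta_j$.
\end{proof}

\begin{lemma}\label{nested}
Let $S\subseteq S'$ have labels $(H,x)$ and $(H',x')$.
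\begin{enumerate}
\item If $\lambda(x')\le\lambda(x)+1$, or if both levels are in $[a,b]$, then $H=H'$.
\item If $H=H'$, then $\word(x)\subseteq\word(x')$. Moreover, $S$ and $S'$ agree on all blocks other than the switches and the intervals $I_\Lambda$, and they agree on $I_\Lambda$ whenever the two words agree on $\Lambda$.
\end{enumerate}
Consequently, labels are unique, and strict containment between small sets increases the level.
\end{lemma}

\begin{proof}
In (1), Lemma \ref{rank} gives $\rho(S')-\rho(S)\le2c+\tau$. By (R4), all but $2c+\tau$ blocks of $H$ are loose in $S'$, and so they belong to $H'$ or are switches of its scheme. Thus $|H\setminus H'|\le2c+2\tau\le d$, and $H=H'$.

In (2), compare the switches and the ranks on the $I_\Lambda$. This gives $\word(x)\subseteq\word(x')$, since words meet lanes in initial segments. The rest follows from (S1)--(S3) and (R4).

Finally, if $\lambda(x')\le\lambda(x)$, then (1), (2) and (W2) give $H=H'$, $x=x'$ and $S=S'$.
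\end{proof}

Let $J=3D\lceil\log k\rceil2^{|X_0|}$, so that $J=\Ot(1)$.

\begin{lemma}\label{exists}
Let $i\in[2,h]\setminus[a,b]$. If a type $Z$ is loose on at least $J$ blocks and $\rho(Z)\ge\theta_{i-1}$, then $\cF^-_Z$ contains $P^i$.
\end{lemma}

\begin{proof}
Some group has $3D$ blocks on which $Z$ equals the same loose set $X$. Choose the switches among $D$ of them.

We have $\sum|\Lambda|\le\theta_{i-1}-\beta$, and the group carries rank at most $2k/\log k+e$. So outside the group $Z$ has rank at least $\sum(|\Lambda|+e)$. We can therefore choose the intervals $I_\Lambda$ one after the other, each as short as possible subject to $Z$ having rank at least $|\Lambda|$ on it. Let $r_\Lambda$ be this rank. We have now specified a scheme, and we choose a header $H$ of this colour among the other $2D$ blocks.

Outside the intervals, $Z$ has rank at least $\theta_{i-1}-\sum r_\Lambda$. This number is at least $\beta-O(\log^2k)$, which exceeds the rank on $H$ and the switches. By (R1) we can fix tight subsets of $Z$ on the remaining blocks so that (S3) holds. Also by (R1), on each $I_\Lambda$ we can fix a chain of blockwise tight subsets of $Z$ of ranks $0,\dots,r_\Lambda$. These choices determine a set $S_x\subseteq Z$ with label $(H,x)$ for each $x\in P^i$. By (W1) and (W2), the map $x\mapsto S_x$ is an order-preserving injection.
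\end{proof}

The large sets of $\cF$ are defined dually. We apply the same construction to the dual of $P$, with levels $h+1-\lambda$, rank $\rho^*$ and thresholds $\theta^*_j=K+1-\theta_{h-j}$, and take complements in $[n]$. This is legitimate, as (L) is self-dual, $\theta^*_0\ge\beta$, and the thresholds have the required increments.

We measure the levels of large sets by $\lambda$, as in $P$. Thus large mates have levels below $a$, while small mates have levels above $b$. By Lemma \ref{rank}, a large set $S$ of level $j$ satisfies
\begin{equation}\label{large}
\rho(S\cap[m])<\theta_j,\qquad\text{and}\qquad \rho(S\cap[m])<\theta_{j-1}\ \text{ unless $S$ is a mate.}
\end{equation}
By (R2), at most $N^l$ sets have any given label. Hence
\begin{equation}\label{size}
|\cF|\le2k\,l^DN^l\le 2^{(\alpha+\varepsilon/2)k+o(k)} .
\end{equation}

\subsection{The family is $P$-free}

\begin{lemma}\label{free}
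$\cF$ does not contain $P$.
\end{lemma}

\begin{proof}
Let a small set of level $j$ be contained in a large set of level $j'$. Lemma \ref{rank} and (\ref{large}) give the following.
\begin{itemize}
\item If neither is a mate, then $\theta_j<\theta_{j'-1}$. So $j'\ge j+2$, and $j,j'$ are not both in $[a,b]$.
\item If exactly one is a mate, then $j<j'$.
\item They are not both mates, as this would give $\theta_{j-1}<\theta_{j'}$ with $j'<a\le b<j$.
\end{itemize}
Together with Lemma \ref{nested} and its dual, this shows that every strict containment in $\cF$ increases the level.

Suppose that $x\mapsto F_x$ is a copy of $P$ in $\cF$. Since there are only $h$ levels, $F_x$ has level $\lambda(x)$ for every critical $x$. A small and a large set with levels in $[a,b]$ are never comparable. By the connectivity of the root, the sets $F_x$ of the critical elements with levels in $[a,b]$ are therefore all small or all large. By symmetry we may assume that they are small. By Lemma \ref{nested} they have a common header $H$. Let $i$ be the index of its scheme.

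Follow any chain of size $h$ in $P$ upwards from level $b$. As long as its images are small, they have header $H$ by Lemma \ref{nested}. The last small image is a mate: either it has level $h$, or it lies in a large set of the next level, which is not a mate. So it has level $i$, and $i>b$. Thus for every critical $x$ with level in $[a,i]$, the set $F_x$ has a label $(H,\varphi(x))$.

The map $\varphi$ preserves levels and \emph{does not take the value $p_i$}. All elements of level $a_0$ are critical by (L). So by Lemma \ref{nested} and (W3), $\varphi$ maps the critical elements with levels in $[a_0,i]$ to critical elements, and it maps every $y$-cluster into a $y$-cluster.

\smallskip
\emph{Claim.} Let $a\le y\le y'\le i$, and suppose that the levels $y-1,\dots,y'$ are pinned. Let $U$ be a set of critical elements with levels in $[y,i]$ whose comparability graph is connected. Then $\varphi$ is injective on the elements of $U$ of level $y'$.

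\smallskip
Indeed, each lane lies entirely below level $y-1$ or entirely above level $y'$. A lane of the first kind is contained in $\word(\varphi(x))$ for all $x\in U$. By Lemma \ref{nested} and connectivity, the sets $F_x$ with $x\in U$ all agree on the intervals of these lanes, and on all blocks other than switches and intervals. If $x$ has level $y'$, then $F_x$ is empty on the intervals of the lanes of the second kind, and on the switches it is determined by $\varphi(x)$. So $\varphi(x)$ determines $F_x$, which proves the claim.

\smallskip
We now show by induction on $y=b,\dots,i$ that some positive power of $\varphi$ maps $U_y$ into itself. By the claim applied to the root, $\varphi$ permutes the critical elements of level $b$. Some power fixes all of them, and hence maps $U_b$ into itself.

Suppose that $\varphi^s$ maps $U_y$ into itself, where $y<i$. If $y$ is not special, then $U_{y+1}$ is $U_y$ without its lowest level, and the same power works. If $y$ is special, then by the claim $\varphi$ is injective on level $y+1$ of every $y$-cluster. So $\varphi^s$ permutes level $y+1$ of $U_y$. A further power fixes these elements, and hence maps $U_{y+1}$ into itself.

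For $y=i$ we find that a power of $\varphi$ fixes $p_i$, which is a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{root}}

Call a type $Z$ \emph{rich} if $Z$ is loose on at least $J$ blocks with respect to $\rho$, and $[m]\setminus Z$ is loose on at least $J$ blocks with respect to $\rho^*$.

Let $Z$ be rich, and let $i$ be the position of $\rho(Z)$. By Lemma \ref{exists} and its dual, $\cF^-_Z$ contains the part of $P$ below level $i$, and $\cF^+_Z$ contains the part above level $i$. These copies extend to all but one element of level $i$, in $\cF^-_Z$ if $i>b$ and in $\cF^+_Z$ if $i<a$. A point inserted at $Z$ plays the role of the remaining element, so $Z$ is closed. By (R2), the number of open types therefore satisfies
\begin{equation}\label{open}
|\cO|\le2N^l\bigl(l2^{|X_0|}+1\bigr)^J\le2^{(\alpha+\varepsilon/2)k+o(k)} .
\end{equation}

Now let $Z$ be any type and put $z=\rho(Z)$. Let $i$ and $i'$ be the positions of $z-eJ$ and $z+eJ$. If $i\ge2$, then $Z$ has positive rank on at least $J$ blocks. By (R3) it has a subset that is loose on $J$ blocks and has rank at least $z-eJ\ge\theta_{i-1}$. By Lemma \ref{exists}, $\cF^-_Z$ contains the part of $P$ below level $i$. Dually, $\cF^+_Z$ contains the part above level $i'$. So the levels $i,\dots,i'$ of $P$ complete $Z$, and there are $\Ot(1)$ of them.

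If $\theta_0\le z\le\theta_h$ and $i\le j\le i'$, then $\theta_{j-1}-eJ\le z\le\theta_j+eJ$. So each level occurs for only $\Ot(1)$ such values of $z$, and heavy types have at most $\Ot(k^{0.1})$ different ranks in $[\theta_0,\theta_h]$. The other possible ranks form two intervals of length $O(\beta)$.

Heavy types are not rich. By (R4) and its dual, a chain of non-rich types whose ranks lie in an interval of length $t$ has $O(t+J)$ members. Hence every chain of heavy types has size $O(\beta)+\Ot(k^{0.1})=o(k)$.

We can now apply Lemma \ref{complete} with $T=o(k)$. As $m\le|X_0|k$, its condition on $n$ holds for $n\ge(|X_0|+1)k$. By Lemma \ref{free}, (\ref{size}) and (\ref{open}), we get $\sat(n,P)\le2^{(\alpha+\varepsilon/2)k+o(k)}$. This proves Proposition \ref{root}, and with it Theorem \ref{main}. \qed

\subsection*{Concluding remarks}

Theorem \ref{main} uses a chain-saturating family only as a black box, so any upper bound on $\alpha$ applies at once to all posets. Our method loses a factor $2^{o(k)}$, and the exact conjecture of \cite{KLMPP} remains open for tall posets. The following would be a natural intermediate step.

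\begin{question}
Is $\sat(n,P)\le k^{O(1)}\sat(n,C_k)$ for every $k$-element poset $P$ and all large $n$?
\end{question}

By Theorem \ref{height}, posets of height $o(k)$ have saturation number $2^{o(k)}$. For bounded height, much more may be true.

\begin{question}
For fixed $h$, is $\sat(n,P)$ bounded by a polynomial in $|P|$ for all posets $P$ of height $h$?
\end{question}

\end{document}
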